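\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Lee--Wang Theorem on Hamiltonian Stationary
Shrinkers and Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Wang glued Hamiltonian stationary shrinkers and expanders into
Brakke motions that pass without mass loss through a pair of
Schoen--Wolfson cones, or through a single cone $C_{pq}$ when $p>q>1$.
We give a short proof of both results. The weighted area of a time slice
is the flux of a fixed planar vector field across a hyperbola, so the
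divergence theorem gives Brakke's identity directly across the singular
time. An algebraic description of the slices removes the case analysis on
the parities of $p$ and $q$. The argument also works in higher dimensions.
\end{abstract}

\section{Introduction}

Two natural ways to look for special Lagrangians in a Calabi--Yau manifold
are to minimize volume among Lagrangians and to run the mean curvature
flow. Schoen and Wolfson \cite{sw} found that in dimension two the first
method can produce conical singularities. These are modeled on cones
$C_{pq}$ indexed by coprime positive integers. Lee and Wang \cite{lw1}
connected the two methods by constructing weak mean curvature flows that
pass through these cones. The purpose of this article is to give a simpler
proof of their result.

We work in $\C^n$ with its Euclidean inner product
$\langle\cdot,\cdot\rangle$ and its standard symplectic form. The
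Lagrangian angle $\beta$ of a Lagrangian submanifold is defined locally by
$e^{i\beta}=\det_\C(e_1,\dots,e_n)$, where $e_1,\dots,e_n$ is an
orthonormal tangent frame. It determines the mean curvature vector through
the classical formula \cite{hl}
\begin{equation}\label{mcv}
H=i\nabla\beta .
\end{equation}

\begin{dfn}
A Lagrangian submanifold is Hamiltonian stationary if $\Delta\beta=0$ in
the induced metric.
\end{dfn}

\begin{dfn}
Suppose the normal part of the position vector $F$ of a submanifold
satisfies $F^\perp=2cH$ with $c$ constant. We speak of a self-shrinker
when $c<0$ and of a self-expander when $c>0$.
\end{dfn}

The cones are described in \S2.1, where we also explain why one may assume
$p>q$. Brakke motion and the meaning of ``without mass loss'' are recalled
in \S3. The main theorem is the following.

\begin{thm}[Lee--Wang]\label{main}
Let $p>q$ be coprime positive integers. There are a unitary image
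$C'_{pq}$ of $C_{pq}$ and a Brakke motion $V_t$, $t\in\R$, without mass
loss, with the following properties. For $t\ne0$, $V_t$ is a smooth,
properly immersed, Hamiltonian stationary Lagrangian surface without
boundary. It is a self-shrinker for $t<0$ and a self-expander for $t>0$.
As $t\to0$ from either side, $V_t$ converges as a varifold to
$V_0=C_{pq}\cup C'_{pq}$.
\end{thm}

When $q>1$ the second cone can be left out.

\begin{thm}[Lee--Wang]\label{single}
Let $p>q>1$ be coprime. There is a Brakke motion $V_t$, $t\in\R$, without
mass loss, that consists of Hamiltonian stationary self-shrinkers for
$t<0$ and Hamiltonian stationary self-expanders for $t>0$, and converges
as a varifold to $V_0=C_{pq}$ as $t\to0$ from either side.
\end{thm}

As in \cite{lw1}, the slices with $t\neq0$ in Theorem \ref{single} are
smooth half-cylinders. Their boundary winds several times around a circle
and contributes nothing to the first variation.

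The proof in \cite{lw1} has three cases, according to the parities of $p$
and $q$. In two of them the shrinker or the expander is cut and
reassembled so that the asymptotic cones match. Brakke's identity is
established for $t<0$ and for $t>0$, and the two flows are joined by
estimating each of its terms as $t\to0$. The sequel \cite{lw2} gives a
uniform parametrization in all dimensions and joins the flows in the same
way; for the surfaces considered here it refers back to \cite{lw1}.

We use the same flows but argue differently. The slice in Theorem
\ref{main} is the algebraic set
\[
V_t=\{z\in\C^2:\ p|z_1|^2-q|z_2|^2=-2(p-q)t,\ \ \im(z_1^qz_2^p)=0\},
\]
so there is nothing to match and parity plays no role. Its area, weighted
by a test function, is the flux across a hyperbola of a planar vector
field that does not depend on $t$ and is $C^1$ even at the origin. One
application of the divergence theorem then gives the integrated Brakke
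identity on every time interval, for both theorems. The pointwise identity
follows by differentiation.

The examples and the cancellation used in \S5 are due to Lee and Wang, as
is the observation that the value of the test function at the origin
decides whether the derivative at $t=0$ is finite. Describing an invariant
Lagrangian by a moment map and a monomial goes back to Harvey and Lawson
\cite{hl}. Yamamoto \cite{ya} and Konno \cite{ko} interpret and generalize
the Lee--Wang flows by means of moment maps. Obtaining Brakke's inequality
by integrating over a family of level sets is a familiar idea for
hypersurfaces; see Evans--Spruck \cite{es} and Metzger--Schulze \cite{ms}.
For the classification and stability of these self-similar surfaces see
\cite{cl} and \cite{ll}. Theorem \ref{single} was originally offered as
evidence that only $C_{21}$ minimizes area, but Gaia, Li and Orriols
\cite{glo} have recently shown that every $C_{pq}$ with $p-q=1$ minimizes
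among Lagrangian disks. Our proofs use none of these results, only
\eqref{mcv} and calculus.

In \S2 we describe the surfaces, and in \S3 we prove Brakke's identity for
them. Theorems \ref{main} and \ref{single} are deduced in \S4 and \S5. The
last section, which is not needed for these theorems, treats higher
dimensions.

\section{The self-similar solutions}

\subsection{Schoen--Wolfson cones}

After the unitary change $z_2\mapsto-iz_2$, the cone of \cite{sw} is
\[
C_{pq}=\{y(\sqrt q\,e^{ip\theta},\sqrt p\,e^{-iq\theta}):\ y\ge0,\
\theta\in S^1\},\qquad S^1=\R/2\pi\Z .
\]
Exchanging $z_1$ and $z_2$ turns $C_{pq}$ into $C_{qp}$. The cone $C_{11}$
is a plane, for which static flows suffice. We therefore assume $p>q$ and
put
\[
k=p-q,\qquad A=\diag(p,-q),\qquad
\tau(z)=-\frac{\langle Az,z\rangle}{2k},\qquad f(z)=z_1^qz_2^p .
\]
For $t\in\R$ define
\[
L_t=\{\tau=t,\ f\in(0,\infty)\},\qquad
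L_t'=\{\tau=t,\ f\in(-\infty,0)\}.
\]
The unitary map $\diag(e^{i\pi/q},1)$ takes $L_t$ to $L_t'$, so it is
enough to study $L_t$.

Let $Q\subset\R^2$ be the open first quadrant and let
$\Gamma_t=Q\cap\{\tau=t\}$. This is an arc of a hyperbola, or a ray when
$t=0$. Since $p$ and $q$ are coprime,
$\theta\mapsto(e^{ip\theta},e^{-iq\theta})$ maps $S^1$ bijectively onto
$\{|z_1|=|z_2|=1,\ f=1\}$. Hence
\[
F=e^{i\theta A}x=(x_1e^{ip\theta},x_2e^{-iq\theta}),\qquad
x\in\Gamma_t,\ \theta\in S^1,
\]
parametrizes $L_t$ bijectively. In particular
$L_0=C_{pq}\setminus\{0\}$. We set $C'_{pq}=L_0'\cup\{0\}$.

\subsection{Self-shrinkers and self-expanders}

One formula parametrizes all the curves $\Gamma_t$:
\begin{equation}\label{coord}
x(s,t)=\sqrt{\frac k2}\left(\frac{r-t/r}{\sqrt p},\
\frac{r+t/r}{\sqrt q}\right),\qquad r=e^{\sqrt{pq}\,s}>\sqrt{|t|}.
\end{equation}
This is a diffeomorphism onto $Q$, with inverse given by $t=\tau(x)$ and
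$r=(\sqrt p\,x_1+\sqrt q\,x_2)/\sqrt{2k}$. Thus $r$, $|x|$ and $|Ax|$ are
comparable on $Q$, with constants depending only on $p$ and $q$.
Differentiating \eqref{coord} gives
\begin{equation}\label{jac}
\partial_sx=(qx_2,px_1),\qquad
\det(\partial_sx,\partial_tx)=k\,\partial_t\bigl(\tau(x)\bigr)=k .
\end{equation}

\begin{pro}\label{geom}
For every $t\in\R$, $L_t$ is a Hamiltonian stationary Lagrangian surface.
Its area element and mean curvature vector satisfy
\begin{equation}\label{data}
d\|L_t\|=|Ax|^2\,ds\,d\theta,\qquad H=-\frac{k\,AF}{|Ax|^2},\qquad
F^\perp=2tH .
\end{equation}
\end{pro}

\begin{proof}
We have
\[
F_s=e^{i\theta A}(qx_2,px_1),\qquad
F_\theta=ie^{i\theta A}(px_1,-qx_2)=iAF .
\]
The two real vectors in parentheses are orthogonal and have length $|Ax|$.
So $(F_s,F_\theta)/|Ax|$ is a unitary frame, and its determinant is
$-ie^{ik\theta}$. Hence $L_t$ is Lagrangian, its metric is
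$|Ax|^2(ds^2+d\theta^2)$, and $\beta=k\theta-\pi/2$ is harmonic. By
\eqref{mcv}, $H=ikF_\theta/|Ax|^2=-kAF/|Ax|^2$. Finally, $iF_s$ and $AF$
form an orthogonal basis of the normal plane, with
$\langle F,iF_s\rangle=0$ and $\langle F,AF\rangle=-2kt$. This gives
$F^\perp=2tH$.
\end{proof}

Thus $L_t$ is a self-shrinker for $t<0$ and a self-expander for $t>0$, and
by homogeneity $L_t=\sqrt{|t|}\,L_{\pm1}$. The substitution
$r=\sqrt{|t|}\,e^\mu$ identifies it with the half $\mu>0$ of the surface
$S_t$ or $E_t$ of \cite{lw1}.

\subsection{Asymptotics of the flow}

\begin{pro}\label{conv}
The area of $L_t$ and the integral of $|H|$ are finite on bounded subsets
of $\C^2$. As $t\to0$, $L_t$ converges to $L_0$ as a varifold.
\end{pro}

\begin{proof}
Since $ds=dr/(\sqrt{pq}\,r)$, \eqref{data} gives
$d\|L_t\|\le Cr\,dr\,d\theta$ and $|H|\,d\|L_t\|\le C\,dr\,d\theta$, with
$C$ independent of $t$. Also $r\le C|F|$. This proves the first claim. For
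fixed $(r,\theta)$ with $r>0$, the point $F$, the tangent plane and the
area density are continuous at $t=0$, by \eqref{coord}. The second claim
follows by dominated convergence.
\end{proof}

\section{Brakke motion}

A varifold $V$ has generalized mean curvature $h$ if $h$ is locally
$\|V\|$-integrable and
\[
\int\bigl(\dv_VW+\langle h,W\rangle\bigr)\,d\|V\|=0
\]
for every compactly supported $C^1$ vector field $W$. In our examples $h$
is normal to $V$. A family $V_t$ of such varifolds is a \emph{Brakke
motion} \cite{br} if, for every $t$ and every $\phi\in C^1_0(\C^n)$ with
$\phi\ge0$,
\begin{equation}\label{brakke}
\limsup_{t'\to t}\frac{\|V_{t'}\|(\phi)-\|V_t\|(\phi)}{t'-t}\le
\int\bigl(-\phi|h|^2+\langle D\phi,h\rangle\bigr)\,d\|V_t\| .
\end{equation}
The right side may be $-\infty$. Following \cite{lw1,lw2}, the motion is
\emph{without mass loss} if equality always holds.

The next proposition is the main step. It gives equality in \eqref{brakke}
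for $L_t$, with the classical mean curvature $H$ in place of $h$.

\begin{pro}\label{flux}
Let $\phi\in C_0^1(\C^2)$ with $\phi\ge0$, and put
\[
M(t)=\int\phi\,d\|L_t\|,\qquad
B(t)=\int\bigl(-\phi|H|^2+\langle D\phi,H\rangle\bigr)\,d\|L_t\| .
\]
Then $M(b)-M(a)=\int_a^bB(t)\,dt$ for all $a<b$. Moreover $M'(t)=B(t)$ in
$[-\infty,\infty)$ for every $t\in\R$.
\end{pro}

\begin{proof}
For $x\in\R^2$ let
\[
u(x)=\int_0^{2\pi}\phi(e^{i\theta A}x)\,d\theta,\qquad
g=\dv(u\,Ax)=ku+\langle Du,Ax\rangle .
\]
Then $u\in C_0^1(\R^2)$ and
$\langle Du,Ax\rangle=\int_0^{2\pi}\langle D\phi(F),AF\rangle\,d\theta$.
Inserting \eqref{data} and integrating in $\theta$, we find
\[
M(t)=\int_{\Gamma_t}u\,|Ax|^2\,ds,\qquad
B(t)=-k\int_{\Gamma_t}g\,ds .
\]
The length element of $\Gamma_t$ is $|Ax|\,ds$, and $Ax=-kD\tau$. So
$M(t)$ is the flux of the field $u\,Ax$ across $\Gamma_t$ in the direction
of decreasing $\tau$. This field is tangent to both coordinate axes. The
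divergence theorem and \eqref{jac} therefore give
\begin{equation}\label{key}
M(b)-M(a)=-\int_{Q\cap\{a<\tau<b\}}g\,dx
=-k\int_a^b\!\!\int_{\Gamma_t}g\,ds\,dt=\int_a^bB(t)\,dt .
\end{equation}

To differentiate \eqref{key}, it suffices to know that
$B:\R\to[-\infty,\infty)$ is continuous. Take any $R$ so large that $g=0$
on $Q\cap\{r\ge R\}$. For $|t|<R^2$,
\[
-\frac{\sqrt{pq}}{k}\,B(t)=g(0)\log\frac{R}{\sqrt{|t|}}
+\int_{\sqrt{|t|}}^R\frac{g(x)-g(0)}{r}\,dr ,
\]
where $x$ is given by \eqref{coord} and $0\cdot\infty=0$. Since
$g(0)=2\pi k\phi(0)\ge0$, the first term is continuous with values in
$[0,\infty]$. In the second term the integrand is continuous in $t$. It is
also uniformly bounded, because
\[
|g(x)-g(0)|\le k|u(x)-u(0)|+|Du|\,|Ax|\le Cr .
\]
So the second term is finite and continuous.
\end{proof}

It remains to identify $H$ with the generalized mean curvature. Along a
circle $s=\sigma$, the region $L_t\cap\{s>\sigma\}$ has outer conormal
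$-F_s/|Ax|$ and boundary length element $|Ax|\,d\theta$. Its first
variation formula is therefore
\begin{equation}\label{first}
\int_{\{s>\sigma\}}\bigl(\dv_{L_t}W+\langle H,W\rangle\bigr)\,d\|L_t\|
=-\int_0^{2\pi}\langle W(F),F_s\rangle\big|_{s=\sigma}\,d\theta .
\end{equation}
When $t=0$, let $\sigma\to-\infty$. The left side converges to the
integral over $L_0$ by Proposition \ref{conv}, and the right side tends to
zero because $|F_s|\le Cr$. Hence $h=H$ on $C_{pq}$, and likewise on
$C'_{pq}$.

\section{Proof of Theorem \ref{main}}

Let $V_t=\{\tau=t,\ \im f=0\}$, with multiplicity one. This closed set is
the disjoint union of $L_t$, $L_t'$ and $\{\tau=t,\ z_1z_2=0\}$. The last
set is a circle if $t\ne0$ and the origin if $t=0$. So $V_t=L_t+L_t'$ as
varifolds, and $V_t\to V_0=C_{pq}\cup C'_{pq}$ by Proposition \ref{conv}.

We check smoothness along the circle. If $t<0$, the circle lies in
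$\{z_2=0,\ z_1\ne0\}$. Near one of its points choose a branch of
$z_1^{q/p}$ and put $w=z_1^{q/p}z_2$, so that $f=w^p$. At that point
$d\tau$ is a nonzero multiple of $d|z_1|$, and $dw$ is a nonzero multiple
of $dz_2$. Hence $(\tau,\arg z_1,w)$ are local coordinates on $\C^2$. In
these coordinates
\[
V_t=\{\tau=t,\ \im w^p=0\}
\]
is the product of an interval with $p$ lines through the origin of the
$w$-plane. It thus consists of $p$ smooth sheets that cross along the
circle. If $t>0$, the same argument with $w=z_2^{p/q}z_1$ gives $q$
sheets.

So for $t\neq0$, $V_t$ is a smooth properly immersed surface without
boundary, and in particular $h=H$. The Lagrangian condition and the
equations $\Delta\beta=0$ and $F^\perp=2tH$ hold off the circle by
Proposition \ref{geom}. They extend to each sheet by continuity. We saw in
\S3 that $h=H$ for $t=0$ as well. Proposition \ref{flux}, applied to $L_t$
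and to its unitary image $L_t'$, now gives equality in \eqref{brakke} for
all $t$. \qed

\section{Proof of Theorem \ref{single}}

Let $V_t=L_t$. By \S2 and \S3, we only have to show that $h=H$ for
$t\ne0$. The map $F$ extends smoothly to the boundary $r=\sqrt{|t|}$, and
we must see that the right side of \eqref{first} vanishes there. On that
boundary,
\[
\begin{array}{lll}
F=(x_1e^{ip\theta},0),&F_s=(0,px_1e^{-iq\theta})&\quad\text{if }t<0,\\[3pt]
F=(0,x_2e^{-iq\theta}),&F_s=(qx_2e^{ip\theta},0)&\quad\text{if }t>0.
\end{array}
\]
If $t<0$, then $W(F)$ has period $2\pi/p$ in $\theta$, so its Fourier
frequencies are multiples of $p$. The real components of $F_s$ have only
the frequencies $\pm q$. Since $p\nmid q$, the integral vanishes. If $t>0$
the roles of $p$ and $q$ are exchanged, and we need $q\nmid p$. This holds
because $q>1$ is coprime to $p$. \qed

\section{Higher dimensional examples}

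The same argument applies to the flows announced in \cite[\S6]{lw1} and
studied in \cite{lw2}. Let $A$ be a diagonal $n\times n$ matrix with
nonzero integer diagonal entries and trace $k>0$. Define $\tau$ as before
and put $\Gamma_t=\{x\in\R^n\setminus\{0\}:\tau(x)=t\}$.

\begin{thm}[Lee--Wang \cite{lw2}]
Let $n\ge3$. The immersions $F=e^{i\theta A}x$ of $\Gamma_t\times S^1$ are
Lagrangian and Hamiltonian stationary, and satisfy $F^\perp=2tH$. Their
varifolds form a Brakke motion without mass loss.
\end{thm}

In \cite{lw2} the angle ranges over $[0,\pi)$. Since $e^{i\pi A}$
preserves $\Gamma_t$, this only halves the multiplicity.

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be an orthonormal frame of $\Gamma_t$, and let
$dS$ be its volume element. Then
$e^{i\theta A}(e_1,\dots,e_{n-1},iAx/|Ax|)$ is a unitary tangent frame
with determinant $\pm ie^{ik\theta}$. The induced metric is that of
$\Gamma_t$ plus $|Ax|^2d\theta^2$, so $\beta=k\theta\pm\pi/2$ is harmonic
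and the volume element is $|Ax|\,dS\,d\theta$. The formulas for $H$ and
$F^\perp$ in \eqref{data} follow as before. For $t\neq0$ the immersion is
proper and has no boundary, so $h=H$. The same holds for $t=0$, because
the cone meets $\{|z|=\epsilon\}$ in a set of measure
$O(\epsilon^{n-1})$.

Define $M$, $B$, $u$ and $g$ as in Proposition \ref{flux}. Again $M(t)$ is
the flux of $u\,Ax$ across $\Gamma_t$, and
\[
B(t)=-kI_t(g),\qquad\text{where }\
I_t(\psi)=\int_{\Gamma_t}\frac{\psi}{|Ax|}\,dS .
\]
Since $|D\tau|=|Ax|/k$, the divergence theorem and the coarea formula give
$M(b)-M(a)=\int_a^bB(t)\,dt$.

It remains to see that $I_t(g)$ is continuous in $t$. For
$\psi\in C_0^1(\R^n)$, $I_t(\psi)$ is the flux of $Y=\psi\,Ax/|Ax|^2$. We
have $Y=O(|x|^{-1})$ and $\dv Y=O(|x|^{-2})$. As $n\ge3$, the flux through
small spheres tends to zero and $\dv Y$ is integrable. So
$I_a(\psi)-I_b(\psi)=\int_{\{a<\tau<b\}}\dv Y\,dx$, and $I_t(\psi)$ is
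continuous. Now choose $\chi,\psi_j\in C_0^1(\R^n)$ with
$|g-\psi_j|\le\chi/j$. Then $|I_t(g)-I_t(\psi_j)|\le I_t(\chi)/j$, so
$I_t(g)$ is a locally uniform limit of continuous functions.
\end{proof}

\end{document}
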